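\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newtheorem{result}{Result}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\title{Confidence bounds for vaccine efficacy under arbitrary contagion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Vaccine trials report confidence bounds computed as though participants could not infect one another. When they can, a single treatment assignment may change every outcome, and it has not been known whether these bounds, or any others that ignore exposure, remain valid. We answer this question for the susceptibility effect, the ratio of infection hazards at equal exposure. Our only restriction on interference is that a subject's treatment cannot affect others before that subject is infected. We prove that the proportional hazards model with independent subjects is least favorable. For every contact structure and sample size, treated subjects appear among the cases stochastically at least as early as they do in that model. The comparison gives finite-sample lower confidence bounds for efficacy from a single epidemic, justifies the log-rank test in event-driven trials, and shows that stratified Cox regression is protected from the direction bias caused by block randomization. The tests based on partial likelihood are optimal. We also show that upper bounds on efficacy are impossible in this setting, and that a conventional test applied on a fixed date can have size close to one.
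\end{abstract}

\section{Introduction}

The main target of a vaccine trial is usually the susceptibility effect: the factor by which vaccination changes the hazard of infection when exposure is held fixed \cite{halloran,ohagan}. Licensure typically depends on a lower confidence bound for efficacy, obtained from Cox regression or from the split of cases between arms \cite{baden,polack}. These calculations treat subjects as independent. The assumption is commonly defended on the grounds that participants are a small part of the population \cite{codi}, and it has been noted that the resulting inference refers to a fictitious population without interference \cite{janvin}. That defense is unavailable in a school, a village, or a ring of contacts.

Existing approaches restrict transmission or require it to be measured. Counting process methods use data on exposure or a model of mixing \cite{rhodes,kenah,cai}. Randomization tests give intervals under a specified model of interference \cite{loh}, or for a comparison with a trial in which nobody is treated \cite{rosenbaum07}. Design-based theory concerns marginal direct effects, and requires independent groups \cite{hudgens}, decay of interference with distance \cite{leung}, or a convergent sequence of networks \cite{li,park}. S\"avje, Aronow and Hudgens \cite{savje} allow unknown interference, but their condition fails once one subject's treatment can affect a fixed fraction of the outcomes, as in an epidemic. Omitted risk factors are known to attenuate estimated hazard ratios \cite{gail,struthers}, but those results concern independent subjects in large samples. We know of no procedure with guaranteed coverage for the susceptibility effect, even asymptotically, when contagion is unrestricted and exposure is unobserved.

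Our starting point is an observation of Morozova, Cohen and Crawford \cite{morozova}: as long as a subject is uninfected, the rest of the population evolves without regard to that subject's treatment. They used it to show that the ratio of expected risks has the correct direction when treatments are independent. They also showed that the direction can reverse under block randomization. Eck, Morozova and Crawford \cite{eck} extended this analysis to larger clusters with a coupling for the case of no susceptibility effect. Both papers concern expected outcomes, and neither considers confidence statements.

Here we apply the same observation to the whole sequence of cases. It implies that an epidemic, however complicated, must select each case before it can use that subject's treatment. We identify the most misleading way to make these selections, and it turns out to be the textbook model. After treating two subjects, we give the general comparison, derive confidence bounds, and show in what sense they cannot be improved.

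\section{Setting}

Consider $n$ subjects, all uninfected at time zero, and let $x_j\in\{0,1\}$ be the treatment of subject $j$. The subjects are divided into randomization strata. Stratum $k$ has $n_k$ members, of whom $n_{k1}$ are treated and $n_{k0}$ are untreated. We assume that, given these totals, all assignments are equally likely. Bernoulli and complete randomization satisfy this with one stratum, in which case we drop the index $k$. Matched pairs, permuted blocks and the two-stage design of \cite{hudgens} have a stratum for each pair, block or cluster. Infection may pass freely between strata.

The contact network, frailties, potential infectious periods and all randomness outside the trial form a \emph{background}, which is independent of the assignment given the totals. Unless stated otherwise we condition on the background and the totals. Coverage statements then also hold unconditionally.

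\subsection{Data-generating process}

A \emph{case} is a subject's first infection. The history $H_t$ lists the identity, time and treatment of every case before time $t$. For each history $h$ and each subject $j$ not in it, let $\lambda_j^0(t\mid h)$ and $\lambda_j^1(t\mid h)$ be non-negative, locally integrable functions of $t$. Given the assignment, an uninfected subject $j$ has hazard
\begin{equation}
\lambda_j^{x_j}(t\mid H_t). \label{eq:haz}
\end{equation}
Thus the treatments of other subjects enter only after those subjects are infected. The functions are otherwise arbitrary and unknown. One example is the transmission model of \cite{morozova},
\begin{equation}
\lambda_j^{x}(t\mid H_t)=e^{\beta x}\Big(b_j(t)+\sum_{i:\,t_i<t}\omega_{ij}(t-t_i)\,e^{\gamma x_i}\Big), \label{eq:mcc}
\end{equation}
with infection times $t_i$, susceptibility effect $\beta$ and infectiousness effect $\gamma$. The process \eqref{eq:haz} also allows recovery, changing networks, dose thresholds, and behavior that responds to the outbreak. Infections need not be monotone in the treatments or in other infections.

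Follow-up may end at any time determined by the history. Formally, once history $h$ has occurred, follow-up ends at a time $s(h)\le\infty$ unless another case occurs first. This covers fixed dates, target numbers of cases, and sequential monitoring.

\begin{defn}[Validity under contagion]
For $0<\theta\le1$, let $\C_\theta$ be the class of processes with $\lambda_j^1(t\mid h)\ge\theta\lambda_j^0(t\mid h)$ for all $j,t,h$. A test of $\theta$ is valid at level $\alpha$ if it rejects with probability at most $\alpha$ for every process in $\C_\theta$.
\end{defn}

The class $\C_\theta$ is the null hypothesis that efficacy never exceeds $1-\theta$. Let $\theta_*$ be the largest $\theta\in[0,1]$ for which the inequality holds. In \eqref{eq:mcc}, $\theta_*=\min\{1,e^\beta\}$. Given a valid test of each $\theta$, let $\bar\theta$ be the supremum of the values not rejected, or zero if there are none. Then $\Pr(\theta_*\le\bar\theta)\ge1-\alpha$, so $1-\bar\theta$ is a lower confidence bound for efficacy. Harm is studied by exchanging the arms.

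\subsection{The reference urn}

Suppose stratum $k$ has $D_k$ cases during follow-up, with treatments $y_{k1},\dots,y_{kD_k}$ in order of infection. We call these sequences the \emph{record}, and write $A_k(l)=y_{k1}+\dots+y_{kl}$. Just before the $l$th case, the numbers of uninfected treated and untreated subjects are
\[ u_{kl}=n_{k1}-A_k(l-1),\qquad v_{kl}=n_k-l+1-u_{kl}. \]
The stratified Cox partial likelihood \cite{cox}, its score and its information are
\[ L(\theta)=\prod_{k,l}\frac{\theta^{y_{kl}}}{\theta u_{kl}+v_{kl}},\qquad
U(\theta)=\sum_{k,l}(y_{kl}-p_{kl}),\qquad V(\theta)=\sum_{k,l}p_{kl}(1-p_{kl}), \]
where $p_{kl}=\theta u_{kl}/(\theta u_{kl}+v_{kl})$ and $l$ runs from $1$ to $D_k$.

If subjects are independent with hazards $1$ and $\theta$, the $l$th case in stratum $k$ is treated with conditional probability $p_{kl}$. Each stratum is then emptied like an urn in which treated balls have weight $\theta$ and untreated balls have weight one. We call this the \emph{$\theta$-urn}, take the strata to be independent, and mark its statistics with a tilde. Its distribution is known, so its quantiles can be computed.

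To compare a record with the urn, complete it by drawing the remaining subjects from the $\theta$-urn, using fresh randomness. Let $A^+=(A_k^+(l))_{k,\,l\le n_k}$ be the resulting partial sums. A function $\phi$ of such arrays is \emph{decreasing} if $\phi(a)\le\phi(a')$ whenever $a\ge a'$ in every coordinate. Large values of a decreasing function are evidence of efficacy.

\section{Results}

\subsection{Two subjects}

We begin with a pair in which exactly one member is treated. Here the risk ratio can exceed one even when treatment lowers both susceptibility and infectiousness \cite{morozova}. The identity of the first case cannot mislead in this way. All proofs are in the Supplement.

\begin{result}[Pairs]\label{r:pair}
Let $P_1$ and $P_0$ be the probabilities that a first case occurs during follow-up and is treated or untreated, respectively. If $\theta\lambda_j^0\le\lambda_j^1\le\lambda_j^0$, then $\theta P_0\le P_1\le P_0$.
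\end{result}

The first inequality does not hold at each moment. Let the hazard ratio be $\theta=1/2$. Suppose subject 1 alone receives cumulative exposure $c$, after which subject 2 alone is exposed until infected. If subject 1 escapes, the odds that the first case is treated fall to $e^{-c/2}$, which can be far below $\theta$. Yet the overall probability is
\[ P_1=\tfrac12\big(1-e^{-c/2}+e^{-c}\big)\ge\tfrac38, \]
which exceeds the urn value $1/3$. The misleading second phase is paid for by the first. In particular, $U(\theta)$ need not be a submartingale, so the usual martingale justification of Cox regression does not apply.

\subsection{General populations}

Our main result says that this compensation always takes place.

\begin{result}[Urn comparison]\label{r:urn}
For every process in $\C_\theta$, every follow-up rule and every decreasing $\phi$,
\[ \E[\phi(A^+)]\le\E[\phi(\tilde A)]. \]
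Equivalently, the trial and the $\theta$-urn can be coupled so that $A_k^+(l)\ge\tilde A_k(l)$ for all $k$ and $l$.
\end{result}

Independent subjects followed until infection give equality. Most efficacy trials are analyzed at a prespecified number of cases, and for them the classical calibration carries over.

\begin{result}[Event-driven trials]\label{r:event}
Suppose there is one stratum and follow-up ends at the $m$th case. Tests do not reject if fewer than $m$ cases occur.
\begin{enumerate}
\item[(a)] A test whose rejection probability is a decreasing function of $A(1),\dots,A(m)$, and which has size at most $\alpha$ in the $\theta$-urn, is valid at level $\alpha$. This includes the exact tests that reject for small $A(m)$, for small $U(\theta)$, or for large $L(\eta)/L(\theta)$ with $0<\eta<\theta$.
\item[(b)] For every process in $\C_\theta$ and every $z>0$, the log-rank (Cox score) test satisfies
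\[ \Pr\big(D=m,\ U(\theta)<-z\sqrt{V(\theta)}\big)\le\Pr\big(\tilde U<-z\sqrt{\tilde V}\big)+\Pr\big(\tilde V<z^2\big), \]
where $\tilde U$ and $\tilde V$ are computed at $\theta$ from the first $m$ draws.
\end{enumerate}
\end{result}

The first term in (b) is the size of the same test for independent subjects. The second vanishes as the information grows. So the classical normal approximation is asymptotically valid uniformly over all forms of contagion.

The next result allows any strata and any follow-up rule.

\begin{result}[Stratified Cox analysis]\label{r:cox}
Suppose the process is in $\C_\theta$.
\begin{enumerate}
\item[(a)] For $0<\eta<\theta$, $\E[L(\eta)/L(\theta)]\le1$. For any probability measure $\nu$ on $(0,\theta)$, the probability that $\int L(\eta)/L(\theta)\,\nu(d\eta)$ ever reaches $1/\alpha$ is at most $\alpha$.
\item[(b)] $\E[U(\theta)]\ge0$. If also $\lambda_j^1\le\lambda_j^0$, then the expected score has a zero in $[\theta,1]$. This is its only zero if, with positive probability, some case occurs while both arms of its stratum are at risk.
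\end{enumerate}
\end{result}

Part (a) extends the anytime-valid log-rank test of \cite{terschure} from proportional hazards to the whole class $\C_\theta$. By (b), in model \eqref{eq:mcc} the target of stratified Cox regression lies between $e^\beta$ and one, for every $\gamma$ and all block sizes.

A bound is available even when infection times are not recorded.

\begin{result}[Attack rates]\label{r:ar}
Suppose there is one stratum with $n_0,n_1\ge1$, and let $0<\alpha<1$. Let $R_x(t)$ be the fraction of arm $x$ infected by time $t$, and put $\epsilon_x=\sqrt{\log(2/\alpha)/(2n_x)}$. For every process in $\C_\theta$, with probability at least $1-\alpha$,
\[ 1-R_1(t)\le\big(1-R_0(t)+\epsilon_0\big)^\theta+\epsilon_1\qquad\text{for all }t. \]
\end{result}

When $R_0>\epsilon_0$ and $R_1<1-\epsilon_1$, this gives the confidence bound
\[ \theta_*\le\frac{\log(1-R_1-\epsilon_1)}{\log(1-R_0+\epsilon_0)}. \]
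The corrections $\epsilon_x$ shrink at the root-$n$ rate, although all subjects may belong to one outbreak. For example, with $5000$ subjects per arm and attack rates of $10\%$ and $30\%$, the $95\%$ lower bound for efficacy is $61\%$.

Under Bernoulli randomization, a simpler argument covers infections that transmit but are never detected.

\begin{result}[Undetected infections]\label{r:hidden}
Suppose treatments are independent Bernoulli$(p)$, independent of the background, and we do not condition on the total. Let $\theta\lambda_j^0\le\lambda_j^1\le\lambda_j^0$. Detection of a case may depend on the background, the earlier history, and the case's identity and time, but not on its treatment. Then the probability that at least $m$ cases are detected, and at most $a$ of the first $m$ of them in order of infection are treated, is at most
\[ \Pr\big(\mathrm{Binomial}(m,\pi)\le a\big),\qquad \pi=\frac{\theta p}{\theta p+1-p}. \]
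\end{result}

The one-sided exact binomial bound for efficacy is therefore valid in this setting.

\subsection{Optimality and limits}

Say that a process has a \emph{common force with ratio $\eta$} if $\lambda_j^x(t\mid h)=\eta^xa_k(t\mid h)$ for all $j$ in stratum $k$. Examples are independent subjects with proportional hazards, and homogeneous mixing with any infectiousness effect. The competing procedures below may use all identities, treatments and infection times.

\begin{result}[Optimality]\label{r:opt}
Let $\Pr_1$ be a process with a common force and ratio $\eta\in(0,\theta)$.
\begin{enumerate}
\item[(a)] Among non-negative statistics $S$ with $\E[S]\le1$ throughout $\C_\theta$, the ratio $L(\eta)/L(\theta)$ maximizes $\E_1[\log S]$.
\item[(b)] In the setting of Result \ref{r:event}, suppose the $m$th case occurs almost surely under $\Pr_1$. The test that rejects for large $L(\eta)/L(\theta)$, randomized to have size $\alpha$ in the urn, is most powerful against $\Pr_1$ among all valid tests of level $\alpha$.
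\end{enumerate}
\end{result}

Three restrictions in the preceding results cannot be removed.

\begin{result}[Limits]\label{r:limits}
\leavevmode
\begin{enumerate}
\item[(a)] \emph{Fixed dates.} With one stratum, let $\mathcal R$ be a set of non-empty records such that, for each length, its indicator is decreasing. Consider the test that rejects when the record at a fixed date $T>0$ lies in $\mathcal R$. The supremum of its size over $\C_\theta$ equals the probability that some initial segment of the $\theta$-urn lies in $\mathcal R$.
\item[(b)] \emph{Ignored strata.} Suppose a design treats $n_1$ of $n$ subjects, and the conclusion of Result \ref{r:urn} holds with one stratum and $\theta=1$ whenever $\lambda_j^1=\lambda_j^0$. Then the design is complete randomization.
\item[(c)] \emph{Upper bounds on efficacy.} Let $0<\theta<\eta\le1$. The law of the data for independent subjects with hazards $1$ and $\eta$ is a total variation limit of laws, averaged over an unobserved background, with $\lambda_j^1=\theta\lambda_j^0$.
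\end{enumerate}
\end{result}

To illustrate (a), take equal arms and $\theta=1$, and reject when $A(D)<D/2-z\sqrt D/2$. As $n\to\infty$, any fixed number of urn draws converges to fair coin tosses. By the law of the iterated logarithm, the worst-case size tends to one. The extremal outbreak is contrived, but it shows that an analysis on a fixed date needs a safeguard such as Result \ref{r:cox}(a) or Result \ref{r:ar}. Part (c) is the familiar non-identifiability caused by unobserved exposure. It implies that a confidence set with guaranteed coverage must include each $\theta<\eta$ with probability at least $1-\alpha$.

\section{Discussion}

A randomized trial can support a lower confidence bound on the susceptibility effect without a network, a transmission model, or independent replicates of the epidemic. The reasons can be put in familiar terms.
\begin{itemize}
\item Depletion of susceptibles \cite{smith}: repeated exposure of the same people removes the untreated faster, and so makes later cases more likely to be treated. An epidemic that spreads exposure evenly postpones this effect as long as possible. It therefore gives the most favorable picture of the vaccine.
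\item Direction bias \cite{morozova,eck}: under block randomization, the treatment of one case is informative about the treatments of those it exposes. Risk sets formed within blocks account for this information, and pooled risks do not.
\item Optional stopping: if treatment affects infectiousness, the number of cases by a given date depends on who was treated among the earlier cases. The epidemic then acts as an interim monitor of its own trial.
\end{itemize}

Several tools in the proof are classical. We use exposure thresholds as in Sellke \cite{sellke}, and an interchange argument of the kind common in scheduling. The ordering of binary sequences goes back to work of Savage on rank tests \cite{savage}, and Rosenbaum \cite{rosenbaum89} used it to bound the effect of hidden bias. The new step is to reduce an arbitrary contagion process to an adaptive choice of the order in which subjects are inspected.

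The assumptions deserve attention. If uninfected vaccinees change their behavior in a way that alters the exposure of others, \eqref{eq:haz} fails. When the hazard ratio varies between subjects or over time, the bounds refer to the greatest efficacy and not to an average. Results \ref{r:event} and \ref{r:cox} require the order of all first infections among participants, and their risk sets retain every randomized subject until infection. We have not treated risk sets adjusted for dropout, or orderings distorted by delays in symptom onset. Cluster randomization leaves no comparison within strata, so the method gives no information for that design.

\newpage
\begin{center}{\LARGE Supplement}\end{center}

\section*{Proofs}

We use two published theorems.
\begin{itemize}
\item Strassen's theorem \cite{kko}: if $X$ and $Y$ take values in a finite partially ordered set, then $\E[\phi(X)]\le\E[\phi(Y)]$ for all decreasing $\phi$ if and only if they can be coupled with $X\ge Y$.
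\item Massart's inequality \cite{massart}: if $\hat F$ is the empirical distribution function of $N$ independent draws from a continuous $F$, and $e^{-2N\epsilon^2}\le1/2$, then each of $\sup(\hat F-F)$ and $\sup(F-\hat F)$ exceeds $\epsilon$ with probability at most $e^{-2N\epsilon^2}$.
\end{itemize}
We begin with two lemmas.

\begin{lem}\label{l:sort}
Let $w_1,\dots,w_n>0$, and let $x$ have probability proportional to $\prod_jw_j^{x_j}$ on the assignments with given stratum totals. Inspect all subjects one at a time, each choice being a function of the treatments already seen. Let $B$ be the array of partial sums of treatments within each stratum, in order of inspection. Let $B^\uparrow$ be the same array when each stratum is inspected in a fixed order of non-decreasing weight. Then $\E[\phi(B)]\le\E[\phi(B^\uparrow)]$ for every decreasing $\phi$.
\end{lem}

\begin{proof}
First consider a fixed order in which $j$ immediately precedes $i$ within a stratum, with $w_i\le w_j$. Condition on all other treatments and on $x_i+x_j$. If this sum is $0$ or $2$, exchanging $i$ and $j$ leaves the array unchanged. If it is $1$, the array takes one of two values, which differ only in the partial sum at the first of the two positions. The larger value has probability $w_j/(w_i+w_j)$ before the exchange and $w_i/(w_i+w_j)$ after it. So the exchange cannot lower $\E[\phi]$. Repeating such exchanges proves the lemma for fixed orders.

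For adaptive orders we use induction on $n$, the case $n=1$ being trivial. The first subject inspected, $j$, is not random. Given $x_j$, the other treatments have a law of the same form, with one total reduced by $x_j$. Moreover $\phi$ is a decreasing function of their partial sums. By induction, the conditional expectation of $\phi$ does not fall if the remaining subjects are inspected in order of non-decreasing weight within each stratum. This order is the same for both values of $x_j$. So $\E[\phi(B)]$ is at most its value under a fixed order, and the first paragraph applies.
\end{proof}

\begin{lem}\label{l:stats}
Let $0<\eta<\theta$. On records with given lengths $D_k$, both $L(\eta)/L(\theta)$ and $-U(\theta)$ are decreasing functions of the partial sums. When any record is completed from the $\theta$-urn, the conditional expectation of each completed statistic equals its value on the record.
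\end{lem}

\begin{proof}
We have
\[ \frac{L(\eta)}{L(\theta)}=\prod_k\Big(\frac\eta\theta\Big)^{A_k(D_k)}\prod_{l\le D_k}\frac{\theta u_{kl}+v_{kl}}{\eta u_{kl}+v_{kl}},\qquad
-U(\theta)=\sum_k\Big(-A_k(D_k)+\sum_{l\le D_k}p_{kl}\Big). \]
The sum $u_{kl}+v_{kl}$ is fixed. Hence each fraction in the inner product, and each $p_{kl}$, increases with $u_{kl}=n_{k1}-A_k(l-1)$. This proves monotonicity.

A draw from the urn with counts $u,v$ gives $y=1$ with probability $p=\theta u/(\theta u+v)$. It adds $y-p$ to $U(\theta)$, which has mean zero. It multiplies the ratio by $(\eta/\theta)^y(\theta u+v)/(\eta u+v)$, which has mean $(\eta u+v)/(\eta u+v)=1$.
\end{proof}

\subsection*{Result \ref{r:pair}: Pairs}
\begin{proof}
This is a special case of Result \ref{r:cox}(b), proved below. A second case contributes zero to the score, so $\E[U(\eta)]=(P_1-\eta P_0)/(1+\eta)$. This has a zero in $[\theta,1]$, which gives both inequalities.
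\end{proof}

\subsection*{Result \ref{r:urn}: Urn comparison}
\begin{proof}
Suppose first that follow-up always ends by a finite time $T$.

\medskip\noindent\textbf{Step 1: Extending the trial.}
Set all hazards to zero between the end of follow-up and $T$, and put $\lambda_j^0=1$ and $\lambda_j^1=\theta$ after $T$. The new process is in $\C_\theta$, has the same record, and eventually infects everyone. Given the assignment and the history at $T$, the remaining infection times are independent and exponential. Their treatments therefore continue each stratum as an independent $\theta$-urn. So we may take $A^+$ to be the array of partial sums of this extended process.

\medskip\noindent\textbf{Step 2: Thresholds.}
Given $x$, let $Q_j$ be exponential with rate $\theta^{x_j}$ and let $Q_j'$ be exponential with rate one, all independent. While $j$ is uninfected, define
\[ \Lambda_j(t)=\int_0^t\lambda_j^0(s\mid H_s)\,ds,\qquad
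\Lambda_j'(t)=\int_0^t\big(\lambda_j^1-\theta\lambda_j^0\big)(s\mid H_s)\,ds. \]
Both are continuous and non-decreasing, the second because the process is in $\C_\theta$. Say that $j$ is \emph{called} at the first time that $\Lambda_j$ reaches $Q_j$ or $\Lambda_j'$ reaches $Q_j'$. A treated subject is infected when called. An untreated subject is infected when $\Lambda_j$ reaches $Q_j$, which is at or after the call.

After each call or infection, the thresholds not yet reached have independent exponential remainders, given $x$ and the past. So an untreated subject has hazard $\lambda_j^0$, and a treated subject has hazard $\theta\lambda_j^0+(\lambda_j^1-\theta\lambda_j^0)=\lambda_j^1$. The construction thus has the law of the extended process.

For the same reason, two thresholds are almost surely never reached together. The laws of $(Q,Q')$ given different assignments are mutually absolutely continuous, so one null set can be discarded for all assignments. Every subject is called, since $\Lambda_j$ grows at unit rate after $T$.

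\medskip\noindent\textbf{Step 3: Calls are made without using the treatment of the subject called.}
Let $J_1,\dots,J_n$ be the subjects in order of call. We claim that $J_l$ is a function of $(Q,Q')$ and $x_{J_1},\dots,x_{J_{l-1}}$.

Before the $l$th call, only $J_1,\dots,J_{l-1}$ can be infected. The history up to that call is built from their thresholds and treatments. By \eqref{eq:haz}, this history determines $\Lambda_j$ and $\Lambda_j'$ for every subject not yet called. The rule for calling $j$ compares these functions with $Q_j$ and $Q_j'$, and does not involve $x_j$. The claim follows by induction on $l$.

\medskip\noindent\textbf{Step 4: Conditioning on the thresholds.}
All assignments with the given totals are equally likely. By Bayes' rule, the law of $x$ given $(Q,Q')$ is therefore proportional to $\prod_jw_j^{x_j}$, where
\[ w_j=\frac{\theta e^{-\theta Q_j}}{e^{-Q_j}}=\theta e^{(1-\theta)Q_j}. \]
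Since $\theta\le1$, ordering the subjects by $Q_j$ puts their weights in non-decreasing order. Let $B$ be the array of partial sums in order of call, and $B^\uparrow$ the array in order of increasing $Q_j$. By Step 3, Lemma \ref{l:sort} applies conditionally on $(Q,Q')$. Averaging gives $\E[\phi(B)]\le\E[\phi(B^\uparrow)]$.

Given $x$, the $Q_j$ are independent exponentials with rates $\theta$ and $1$. So $B^\uparrow$ has the law of $\tilde A$.

\medskip\noindent\textbf{Step 5: From calls to infections.}
Treated subjects are infected when called, and untreated subjects are infected no earlier than they are called. Within a stratum, the $r$th treated subject is therefore preceded by no more untreated subjects in order of infection than in order of call. Hence $A^+\ge B$ in every coordinate, and
\[ \E[\phi(A^+)]\le\E[\phi(B)]\le\E[\phi(\tilde A)]. \]

For unbounded follow-up, truncate at $T$ and let $T\to\infty$. There are at most $n$ cases, so the record is eventually constant almost surely. The conditional expectation of $\phi(A^+)$ given the record is a fixed bounded function of the record, and the inequality passes to the limit. The coupling follows from Strassen's theorem.
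\end{proof}

\subsection*{Result \ref{r:event}: Event-driven trials}
\begin{proof}
(a) Let $\phi$ be the rejection probability as a function of the first $m$ partial sums. The test rejects with probability at most $\E[\phi(A^+)]\le\E[\phi(\tilde A)]\le\alpha$. The three examples are decreasing, the last two by Lemma \ref{l:stats}.

(b) Use the coupling in Result \ref{r:urn}, and suppose $D=m$. Then $p_l\le\tilde p_l$ for $l\le m$. Put $\Delta=\sum_{l\le m}(\tilde p_l-p_l)\ge0$. Since $p\mapsto p(1-p)$ has slope at most one in absolute value,
\[ U=\tilde U+A(m)-\tilde A(m)+\Delta\ge\tilde U+\Delta,\qquad V\ge\max\{\tilde V-\Delta,0\}. \]
Suppose $\tilde V\ge z^2$. The inequality $\sqrt{1-s}\ge1-s$ on $[0,1]$ gives $\sqrt V\ge\sqrt{\tilde V}-\Delta/\sqrt{\tilde V}$. If $U<-z\sqrt V$, it follows that
\[ \tilde U<-z\sqrt V-\Delta\le-z\sqrt{\tilde V}+\Delta\Big(\frac{z}{\sqrt{\tilde V}}-1\Big)\le-z\sqrt{\tilde V}. \]
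So rejection in the trial implies either rejection in the urn or $\tilde V<z^2$.
\end{proof}

\subsection*{Result \ref{r:cox}: Stratified Cox analysis}
\begin{proof}
Apply Result \ref{r:urn} with $\phi$ equal to $L(\eta)/L(\theta)$ or $-U(\theta)$, computed on complete sequences. By Lemma \ref{l:stats}, $\phi$ is decreasing and $\E[\phi(A^+)]$ is the expectation of the same statistic on the record. The lemma applied to the empty record shows that $\E[\phi(\tilde A)]$ equals $1$ or $0$, respectively. This gives $\E[L(\eta)/L(\theta)]\le1$ and $\E[U(\theta)]\ge0$.

For the rest of (a), also end follow-up when the mixture first reaches $1/\alpha$. This is a permitted rule, so the stopped mixture has mean at most one. Markov's inequality gives the claim.

For the rest of (b), exchanging the arms gives a process in $\C_1$ whose score at one is $-U(1)$. Hence $\E[U(1)]\le0$. The function $\eta\mapsto\E[U(\eta)]$ is continuous, so it has a zero in $[\theta,1]$. Each term of the score is non-increasing in $\eta$, and is strictly decreasing when $u_{kl}v_{kl}>0$. This gives uniqueness.
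\end{proof}

\subsection*{Result \ref{r:ar}: Attack rates}
\begin{proof}
Let $\phi(a)$ indicate that, for some $l$,
\[ 1-\frac{a(l)}{n_1}>\Big(1-\frac{l-a(l)}{n_0}+\epsilon_0\Big)^\theta+\epsilon_1. \]
Lowering $a(l)$ raises the left side and lowers the right side, so $\phi$ is decreasing. Any violation in the trial implies $\phi(A^+)=1$. It remains to show that $\E[\phi(\tilde A)]\le\alpha$.

Generate the urn by ordering independent exponential variables with rate $\theta^x$ in arm $x$. Let $\hat S_x(q)$ be the fraction of those in arm $x$ that exceed $q$. By Massart's inequality, with probability at least $1-\alpha$ we have $\hat S_1(q)\le e^{-\theta q}+\epsilon_1$ and $e^{-q}\le\hat S_0(q)+\epsilon_0$ for all $q\ge0$. On this event $\hat S_1(q)\le(\hat S_0(q)+\epsilon_0)^\theta+\epsilon_1$ for all $q$. Taking $q$ to be each order statistic in turn shows that $\phi(\tilde A)=0$.
\end{proof}

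\subsection*{Result \ref{r:hidden}: Undetected infections}
\begin{proof}
Condition on the background, on the history before a case, including undetected infections, and on that case's identity $j$ and time $t$. The treatment $x_j$ enters the likelihood of these observations only through the factor
\[ \lambda_j^{x_j}(t\mid H_t)\exp\Big(-\int_0^t\lambda_j^{x_j}(s\mid H_s)\,ds\Big). \]
The conditional odds that $x_j=1$ are therefore
\[ \frac{p}{1-p}\cdot\frac{\lambda_j^1(t\mid H_t)}{\lambda_j^0(t\mid H_t)}\cdot\exp\Big(\int_0^t(\lambda_j^0-\lambda_j^1)(s\mid H_s)\,ds\Big)\ge\frac{\theta p}{1-p}. \]
Detection is determined by the conditioning variables. So each successive detected case is treated with conditional probability at least $\pi$. Generate these treatments from independent uniform variables, and pad the sequence with Bernoulli$(\pi)$ variables if it has fewer than $m$ terms. The sequence then dominates $m$ independent Bernoulli$(\pi)$ variables term by term.
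\end{proof}

\subsection*{Result \ref{r:opt}: Optimality}
\begin{proof}
Let $u_k$ and $v_k$ be the numbers at risk in stratum $k$ under history $h$. Define $\Pr_0$ to have a common force with ratio $\theta$, with
\[ a_k'(t\mid h)=a_k(t\mid h)\,\frac{\eta u_k+v_k}{\theta u_k+v_k} \]
whenever $u_k+v_k>0$. This process is in $\C_\theta$. After every history, each stratum has the same total hazard under $\Pr_0$ as under $\Pr_1$. The survival factors in the two likelihoods therefore cancel, as does the probability of the assignment. A case with treatment $y$ in stratum $k$ contributes $\eta^ya_k/(\theta^ya_k')$ to their ratio. Hence, for the full data,
\[ \frac{d\Pr_1}{d\Pr_0}=\frac{L(\eta)}{L(\theta)}. \]

(a) Call this positive ratio $S^*$. It satisfies the constraint by Result \ref{r:cox}(a). For any competitor $S$, Jensen's inequality gives $\E_1[\log(S/S^*)]\le\log\E_1[S/S^*]=\log\E_0[S]\le0$.

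(b) The two laws are equivalent, so the $m$th case also occurs almost surely under $\Pr_0$. Under $\Pr_0$, each case is treated with probability $p_l$ given its time and the past, so the record follows the urn. By the Neyman--Pearson lemma, the stated test is most powerful among tests of size at most $\alpha$ under $\Pr_0$. These include all valid tests, and the stated test is itself valid by Result \ref{r:event}(a).
\end{proof}

\subsection*{Result \ref{r:limits}: Limits}
\begin{proof}
(a) The indicator that some initial segment lies in $\mathcal R$ is decreasing, so Result \ref{r:urn} gives the upper bound. For the lower bound, take $\lambda_j^x=M\theta^x$ until the record first enters $\mathcal R$, and zero afterwards. The cases follow the urn until that point. As $M\to\infty$, they all occur before $T$ with probability tending to one.

(b) Fix an ordering of the subjects, and give hazard one to the first uninfected subject in that ordering and hazard zero to the others. With unlimited follow-up, the record is the assignment read in that order. For each decreasing $\phi$, the hypothesis says that all $n!$ resulting expectations are at most $\E[\phi(\tilde A)]$. Their average equals $\E[\phi(\tilde A)]$, because a uniformly permuted assignment follows the urn with $\theta=1$. So they all equal it. Expectations of decreasing functions determine a law on a finite partially ordered set, so the assignment is uniform.

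(c) Put $a=(1-\eta)/(1-\theta)$ and $b=(\eta-\theta)/(1-\theta)$, so that $a+b=1$ and $\theta a+b=\eta$. Let the background consist of independent exponential times $\tau_j$ with rate $b$, and set
\[ \lambda_j^x(t)=\theta^x\big(a+M\,\mathbf 1\{t>\tau_j\}\big). \]
The infection time of $j$ is distributed as the minimum of an exponential variable with rate $\theta^{x_j}a$ (infinite if $a=0$) and $\tau_j+E_j/(M\theta^{x_j})$. Here $E_j$ is standard exponential and the three variables are independent.

Since $\tau_j$ has a density, the second term converges to $\tau_j$ in total variation as $M\to\infty$. The minimum then converges in total variation to an exponential variable with rate $\theta^{x_j}a+b=\eta^{x_j}$. The $n$ infection times are independent given the assignment, so the law of the data converges as claimed.
\end{proof}

\end{document}
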